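# The persistence exponent of homogeneous functionals of stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the first passage time of a sign-changing $\beta$-homogeneous additive functional of a strictly $\alpha$-stable process, $0<\alpha<2$. We prove that $P(T>t)\sim Ct^{-\theta}$ and identify $\alpha\theta$ as the first positive zero of an explicit function. No assumption is made on the sign of the jumps. When there are negative jumps, $\theta$ depends on $\beta$.

## 1. Introduction

Let $Z$ be a strictly $\alpha$-stable Lévy process with $0<\alpha<2$ and positivity parameter $\rho\in(0,1)$. Put
$$f(y)=y^\beta\mathbf 1_{y>0}-c|y|^\beta\mathbf 1_{y<0},\qquad A_t=\int_0^tf(Z_u)\,du .$$
We consider two ranges of parameters:

- **(I)** $\beta>-\min(\alpha,1)$ and $c>0$;
- **(II)** $\alpha>1$, $-(\alpha+1)/2<\beta\le-1$ and $c=1$, where $A$ is a principal value.

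For $w=(x,y)$, let $P_w$ be the law of the strong Markov process $W=(X,Z)$, where $X=x+A$ and $Z_0=y$. Set
$$T=\inf\{t>0:X_t>0\},\qquad \mathcal D=\{x<0\}\cup\{x=0,\ y<0\}.$$

### Known results

Simon [1] studied $T$ under $P_{(-1,0)}$ for $\alpha>1$, $c=1$ and $\beta>-(\alpha+1)/2$. He proved that $P(T>t)\le Ct^{-(\alpha-1)/2\alpha}$. When $Z$ has no negative jumps, he proved a matching lower bound up to a factor $(\log t)^{-1/2\alpha}$. He suggested that the general exponent is $\rho/2$, and conjectured that $ET^k<\infty$ if and only if $EZ_T^{\alpha k}<\infty$.

Profeta and Simon [2] treated $\beta=c=1$ for all $(\alpha,\rho)$. They obtained $P(T>t)\asymp t^{-\theta}$ with $\theta=\rho/(1+\alpha(1-\rho))$, and proved the moment conjecture in that case. Their computation uses the fact that $X_t$ is then a stable variable.

Asymptotic equivalents are known for Brownian motion (Isozaki and Kotani [3]). They are also known for a large class of Markov processes that cannot change sign without touching zero (Berger, Béthencourt and Tardif [4]). That hypothesis excludes every process considered here.

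To my knowledge, the exponent was unknown for every $\beta\ne1$ when $Z$ has negative jumps, and no asymptotic equivalent was known for any $\alpha<2$.

### New results

Throughout,
$$a=\alpha\rho,\quad b=\alpha(1-\rho),\quad h=\alpha+\beta>0,\quad \omega=\pi(1+\beta)/h,\quad [s]=\sin\pi s .$$
Thus $a,b\in(0,1]$, and $b<1$ exactly when $Z$ has negative jumps.

Let $S$ be the double sine function with periods $1$ and $h$. It is the meromorphic continuation from $0<\operatorname{Re}z<1+h$ of
$$S(z)=\exp\int_0^\infty\Big(\frac{\sinh((2z-1-h)t)}{\sinh t\,\sinh ht}-\frac{2z-1-h}{ht}\Big)\frac{dt}{2t}.$$
Define
$$J_+(s,z)=\frac{c^{z/h}\,S(z-s)}{S(z)S(a-z)S(z+b-s)},\qquad J_-(s,z)=\frac{c^{z/h}\,S(z+h-s)}{S(z+h)S(a-z)S(z+b-s)} .$$
For $\sigma=\operatorname{Re}s\in(-1-h,\alpha)$, choose $\xi_\pm$ with
$$\max(0,\sigma-b)<\xi_+<\min(a,1+h+\sigma),\qquad \max(-h,\sigma-b)<\xi_-<\min(a,1+\sigma).$$
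In range (I), put
$$u_\pm(s)=\int_{\mathbb R}J_\pm(s,\xi_\pm+iv)\,dv .$$
In range (II), use the regularization
$$u_\pm(s)=\lim_{N,N'\to\infty}\Big(\omega\int_{-N'}^{N}J_\pm(s,\xi_\pm+iv)\,dv+J_\pm(s,\xi_\pm+iN)+J_\pm(s,\xi_\pm-iN')\Big).$$
Section 5 shows that these functions are well defined and analytic.

**Theorem.** *In ranges (I) and (II), $u_+$ has a smallest positive zero $\chi$, and $\chi\le\alpha\rho$. Put $\theta=\chi/\alpha$.*

1. *For every $w\in\mathcal D$ there is $C(w)\in(0,\infty)$ such that*
$$P_w(T>t)\sim C(w)\,t^{-\theta},\qquad t\to\infty .$$
2. *For $w\in\mathcal D$ and $k>0$, each of $E_wT^k$ and $E_wZ_T^{\alpha k}$ is finite if and only if $k<\theta$.*
3. *If $b<1$ or $\beta>-1$, then $E_{(0,-1)}Z_T^s=u_-(s)/u_+(s)$ for $0\le\operatorname{Re}s<\chi$.*

**Corollary.** *Let $c=1$. Then $P_w(T>t)\sim C(w)t^{-\theta}$ with the following exponents.*

| Case | $\theta$ |
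|---|---|
| no negative jumps, any $\beta$ | $(\alpha-1)/(2\alpha)$ |
| $\beta=1$ | $\rho/(1+\alpha(1-\rho))$ |
| $\beta=-\alpha\rho$ | $\rho/2$ |
| $\beta=-1$, $\alpha>1$ (Hilbert transform of local time) | $(\alpha-1)/(2\alpha^2(1-\rho))$ |

*In particular, $\theta$ is independent of $\beta$ if and only if $Z$ has no negative jumps.*

In the first two rows the exponents are those of [1] and [2], and the asymptotic equivalence is new. Part 2 of the Theorem proves Simon's moment conjecture for all $\beta$ and all $\alpha<2$. We do not evaluate $C(w)$.

**Method.** Section 3 constructs regeneration times by Athreya–Ney–Nummelin splitting and applies the Kesten–Goldie theorem. As in [2], the exponent is then read from the Mellin transform of $Z_T$. Section 4 shows that this transform satisfies a self-similar version of the Wiener–Hopf equation of Barlow, Rogers and Williams [5]. Sections 5 and 6 solve that equation. The double sine function has appeared before in the fluctuation theory of $Z$ itself; see [6].

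## 2. Standard facts

Multiplying $f$ by a positive constant, or changing the time scale of $Z$, only rescales $x$ and $t$. We normalize the Lévy density of $Z$ to be
$$j(u)=\pi^{-1}\Gamma(1+\alpha)|u|^{-1-\alpha}\big([a]\mathbf 1_{u>0}+[b]\mathbf 1_{u<0}\big).$$
Write $P_y=P_{(0,y)}$, $r\cdot w=(r^hx,ry)$ and $\|w\|=\max(|x|^{1/h},|y|)$. The law of $(T,Z_T)$ under $P_{r\cdot w}$ is that of $(r^\alpha T,rZ_T)$ under $P_w$.

**(F1)** $Z_1$ has a bounded density. On a bounded time interval, $Z$ stays with positive probability in any given uniform neighbourhood of a continuous path starting at $Z_0$. Also $P_{-1}(Z<0\text{ on }[0,t])\sim Ct^{-\rho}$ [7, Proposition VIII.2].

**(F2)** For every stopping time $\tau$,
$$P\Big(\sup_{t\le\tau}|Z_t-Z_0|\ge u\Big)\le Cu^{-\alpha}E\tau .$$
This is Dynkin's formula for $\varphi((\cdot-Z_0)/u)$, where $\varphi\ge0$ is smooth, $\varphi(0)=0$, and $\varphi=1$ outside $(-1,1)$.

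**(F3)** For $0<s<\alpha$, $E_w\sup_{t\le1}\|W_t\|^s$ is locally bounded in $w$.

For $\beta\ge0$, use $\sup_{t\le1}|A_t|\le C\sup_{t\le1}|Z_t|^\beta$ and $\beta<h$. For $\beta<0$ in range (I), we have $\sup_yE_y\int_0^1|Z_t|^\beta dt<\infty$, so Khasminskii's lemma bounds all moments of $\sup_{t\le1}|A_t|$. In range (II), $A_t=\int_0^\infty u^\beta(L^u_t-L_t^{-u})\,du$, where $L$ is local time. Every $L^p$ norm of $\sup_{t\le1}|L_t^u-L_t^{-u}|$ is $O(u^{(\alpha-1)/2})$, uniformly in $Z_0$ [8, V.3.28]. Minkowski's inequality handles $u\le1$, and the part $u>1$ is bounded.

**(F4)** The sets $O_\pm=\{t:\pm Z_t>0,\ \pm Z_{t-}>0\}$ are open, and their union has full Lebesgue measure. On each component, $X$ is strictly monotone and locally absolutely continuous, with derivative $f(Z)$. Hence $X$ spends zero time in any countable set.

**(F5)** By right-continuity, $Z_T\ge0$ when $T<\infty$. Moreover, $T=0$ under $P_{(0,0)}$. Indeed, $P_0(A_t>0)$ is independent of $t$ by scaling and positive for large $t$ by (F1), so Blumenthal's law applies.

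**(F6)** Let $\mathcal L$ be the generator of $Z$. If $U(y)=|y|^s(\mathbf 1_{y>0}+p\mathbf 1_{y<0})$ with $0<\operatorname{Re}s<\alpha$, then
$$\mathcal LU(1)=G(s)\big([b]p-[b-s]\big),\qquad \mathcal LU(-1)=G(s)\big([a]-[a-s]p\big),$$
where $G(s)=\Gamma(\alpha-s)\Gamma(1+s)/\pi$. This is the Lamperti–Kiu matrix exponent of $Z$ [9, §2.3]. The one-sided cases and the Cauchy process with drift follow by continuity in $(\alpha,\rho)$.

## 3. Exact asymptotics

In this section $\chi$ is defined probabilistically. It is identified in Section 6.

**Proposition 1.** *There is $\chi\in(0,a]$ such that, for every $w\in\mathcal D$,*
$$P_w(T>t)\sim C(w)t^{-\chi/\alpha}\ \text{ with }\ 0<C(w)<\infty,\qquad E_wZ_T^\chi=\infty .$$
*For $0<s<\chi$ and all $w$ with $x\le0$,*
$$E_wZ_T^s\le C_s\|w\|^s.\tag{1}$$

### Two estimates

**Lemma 2.** *Let $\tau=\inf\{t:|A_t|>K\}$. Then $E_y\tau$ is locally bounded in $y$.*

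*Proof.* Fix $\gamma\in(\max(0,-\beta),\alpha)$ and let $\tau_R$ be the exit time of $Z$ from $[-R,R]$. Take $R\ge1$, $t=R^\gamma$ and $|Z_0|\le R$. By (F1) and scaling, with probability bounded below, $Z$ has constant sign and $1\le|Z|\le4R$ on $[t/2,t]$. On this event
$$|A_t-A_{t/2}|\ge C^{-1}R^\gamma\min(1,R^\beta),$$
which exceeds $2K$ for large $R$. So, from any state, the expected time remaining until $\tau\wedge\tau_R$ is at most $CR^\gamma$.

Put $e(R)=E_y(\tau\wedge\tau_R)$. For large $R\ge2|y|$, (F2) gives
$$e(2R)\le e(R)+CR^\gamma P_y(\tau_R<\tau)\le e(R)(1+CR^{\gamma-\alpha}).$$
The product of these factors over dyadic $R$ converges. ∎

Let $\nu$ be the uniform law on $\{-1\}\times[-1,1]$. For $s\in[0,a]$, put
$$V_s(w)=E_wT^{s/\alpha},\qquad I_s=E_\nu T^{s/\alpha},$$
with $V_0=I_0=1$. By (F1), $I_a=\infty$. Define $\chi=\sup\{s\in[0,a]:I_s<\infty\}$.

**Lemma 3.** *For $\|w\|\le1$ and $x\le0$, we have $V_s(w)\le CI_s$, with $C$ independent of $s\in[0,a]$.*

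*Proof.* Let $V(w)=E_w(T^{s/\alpha}\wedge n)$, and let $B$ be its supremum over the stated set. The function $V$ is nonincreasing in $x$, and $V(r\cdot w)\le r^aV(w)$ for $r\ge1$. Also
$$V(w)\le1+E_w[V(W_1);T>1].$$
By (F3), choose $K\ge1$ with $E_w[\|W_1\|^a;\|W_1\|>K]\le1/2$ for $\|w\|\le1$. The event $\{\|W_1\|>K\}$ then contributes at most $B/2$. On its complement, $V(W_1)\le K^aV(-1,Z_1/K)$.

Since $Z_1$ has a bounded density, we get $B\le1+B/2+CI_s$. Finally $I_s\ge P_\nu(T>1)>0$. Let $n\to\infty$. ∎

### Regeneration

Consider a jump of $W$ from $(x,y)$ to $(x,y')$ such that $x<0$, $|y|\ge2r$ and $|y'|\le r$, where $r=|x|^{1/h}$. Using independent randomness, mark this jump with probability
$$\frac{\inf_{|v|\le r}j(v-y)}{j(y'-y)}.$$
Let $\eta$ be the infimum of the marked times, and put
$$Q=\eta\wedge T,\qquad M=|X_\eta|^{1/h}\mathbf 1_{\eta<T}.$$

A marked jump has size at least $\|W_{t-}\|/2$, and by (F5) the process does not visit the origin before $T$. So $\eta$ is itself a marked time on $\{\eta<T\}$. By the compensation formula, on this event $Z_\eta/M$ is uniform on $[-1,1]$, conditionally on the past strictly before $\eta$. Therefore
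$$T=Q+M^\alpha T',\qquad Z_T=Z_T\mathbf 1_{T\le\eta}+MZ'_{T'},\tag{2}$$
where the primed process has law $P_\nu$ and is independent of $(Q,M)$.

Let $N(w)=\max(|x|^{1/h},-y)$ and $\Sigma=\{w:x\le0,\ y\le0,\ \|w\|=1\}$. Define
$$t_0=0,\qquad N_n=N(W_{t_n}),\qquad t_{n+1}=\inf\{t>t_n:N(W_t)>10N_n\}.$$
Before $T$, $N(W_t)$ decreases while $Z>0$. Hence $W_{t_n}\in N_n\cdot\Sigma$ on $\{t_n<T\}$ for $n\ge1$.

**Lemma 4.** *After multiplying $f$ by a sufficiently small constant, there is $\varepsilon>0$ such that*
$$P_w(\eta\le t_1,\ \eta<T,\ M\ge1/2)\ge\varepsilon\qquad(w\in\Sigma).$$
*Moreover, $P_w(\eta<T)>0$ for all $w\in\mathcal D$, and $P_\nu(T<\eta,\ Z_T>0)>0$.*

*Proof.* First start from $(-1,y)$ with $|y|\le2$. Choose $\delta=\pm1$ such that $Z$ has jumps of sign $-\delta$. By (F1), the event
$$\{|Z|<9\text{ on }[0,1],\ \ \delta Z>4\text{ on }[1/2,1]\}$$
has probability at least $2c_0>0$, uniformly in $y$. If $f$ is small enough, (F3) shows that $|X|^{1/h}\in(1/2,2)$ on $[0,1]$ with probability at least $1-c_0$.

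Let $\tau$ be the minimum of $1$ and the exit time from $\{1/2<|x|^{1/h}<2,\ |y|<9\}$. Then $\tau\le t_1$ and $\tau<T$. On the intersection of the two events above, $\tau=1$ and marks occur at rate at least some $c_1>0$ during $[1/2,1]$. Compensation gives
$$P(\eta\le\tau)\ge\tfrac12c_1\big(c_0-P(\eta\le\tau)\big).$$
This proves the bound for these starting points.

From $(x,-1)$ with $-1<x\le0$, with probability bounded below, $Z$ stays in $[-1.1,-0.9]$ until $X=-1$. No mark occurs meanwhile, because a marked jump at least halves $|Z|$. The bound on $\Sigma$ follows.

From any $w\in\mathcal D$, the set $\{x<0,\ |y|\le2|x|^{1/h}\}$ is reached before $T$ with positive probability. For $w$ outside this set, use (F1): if $y<0$, keep $Z$ near $y$; if $y>0$, bring $Z$ quickly down to about $|x|^{1/h}$. Scaling now gives the second claim.

For the last claim, start with $y\in[1/2,1]$ and keep $Z$ within $y/10$ of $y$ until $X>0$. ∎

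We keep this normalization of $f$ for the rest of the section.

**Lemma 5.** *There is $s_2\in(\chi,\alpha)$ such that $Q^{s_2/\alpha}$ and $M^{s_2}$ are integrable under $P_\nu$ and under every $P_w$, $w\in\mathcal D$.*

*Proof.* Let $I_s<\infty$ and $w\in\Sigma$. The strong Markov property at $t_1\wedge\eta$ and Lemma 4 give
$$E_w[V_s(W_{t_1});t_1<Q]+\varepsilon2^{-a}I_s\le V_s(w).$$
Together with Lemma 3, this shows that $V_s$ is comparable to $I_s$ on $\Sigma$, and that
$$E_w[V_s(W_{t_1});t_1<Q]\le qV_s(w).$$
Here $q<1$ and the comparison constants do not depend on $s$. Iteration and scaling give
$$E_w[N_n^s;t_n<Q]\le Cq^n.$$
By monotone convergence this also holds at $s=\chi$. (If $\chi=0$, take $s=0$ directly.)

Fix $s_1\in(a,\alpha)$. Before $t_1\wedge T$, the process $X$ stays in a bounded interval. By Lemma 2 and (F2),
$$E_w(t_1\wedge T)\le C,\qquad E_w[N_1^{s_1};t_1<T]\le C\qquad(w\in\Sigma).\tag{3}$$
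Thus $E_w[N_n^{s_1};t_n<Q]\le C^n$. By Hölder's inequality, for $s_2>\chi$ close enough to $\chi$, the sum
$$\sum_{n\ge0}E_w[N_n^{s_2};t_n<Q]$$
is bounded on $\Sigma$. The two quantities in (3) are also finite under $P_\nu$ and under each $P_w$, $w\in\mathcal D$. So the sum is finite for these laws too.

Finally,
$$Q\le\sum_n(t_{n+1}\wedge T-t_n)\mathbf 1_{t_n<Q},\qquad M\le10\sup_nN_n\mathbf 1_{t_n<Q}.$$
Subadditivity of $u^{s_2/\alpha}$, Jensen's inequality and (3) bound both moments by a constant times the sum above. ∎

### Proof of Proposition 1

The function $m(s)=E_\nu[M^s;M>0]$ is continuous on $[0,s_2]$, and $m(0)<1$ by Lemma 4. Iterating (2) shows that $T<\infty$ almost surely.

For $0<s\le\min(a,s_2)$, we have $I_s<\infty$ if and only if $m(s)<1$. Indeed, if $m(s)<1$, subadditivity gives $I_s\le E_\nu Q^{s/\alpha}/(1-m(s))$. Conversely, if $I_s<\infty$, then $I_s>m(s)I_s$ because $Q>0$. Since $I_a=\infty$, it follows that $\chi>0$ and $m(\chi)=1$.

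By compensation and (F4), $M$ has no atoms in $(0,\infty)$.

We now use the Kesten–Goldie theorem [10, Theorem 4.1]. Suppose that $T\overset d=Q+BT'$ with nonnegative variables, where $T'$ is a copy of $T$ independent of $(Q,B)$. Suppose also that $EB^\theta=1$, $EB^\theta\log^+B<\infty$, $EQ^\theta<\infty$, and that $\log B$ is nonarithmetic on $\{B>0\}$. Then
$$t^\theta P(T>t)\longrightarrow\frac{E[(Q+BT')^\theta-(BT')^\theta]}{\theta\, E[B^\theta\log B]}<\infty .$$
These hypotheses hold under $P_\nu$ with $B=M^\alpha$ and $\theta=\chi/\alpha$. The limit $C_\nu$ is positive because $Q>0$.

Under $P_w$, Lemma 5 gives $P_w(Q>t)=o(t^{-\theta})$. So (2) and dominated convergence give the asymptotics, with $C(w)=C_\nu E_wM^\chi$. This constant is positive by Lemma 4.

The second identity in (2) gives
$$E_\nu Z_T^\chi=E_\nu[Z_T^\chi;T\le\eta]+E_\nu Z_T^\chi.$$
The first term on the right is positive, so $E_\nu Z_T^\chi=\infty$. By (2) again, $E_wZ_T^\chi=\infty$ for all $w\in\mathcal D$.

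Finally, let $s<s'<\chi$, $\|w\|\le1$ and $x\le0$. By (F2) and Lemma 3,
$$P_w(|Z_T-y|\ge u)\le P_w(T>u^\alpha)+Cu^{-\alpha}E_w(T\wedge u^\alpha)\le CI_{s'}u^{-s'}.$$
Integration and scaling give (1). ∎

## 4. An equation for the hitting place

We return to the original normalization of $f$ and **assume $b<1$** throughout this section. Let $\zeta$ have the law of $Z_T$ under $P_{(0,-1)}$. Put
$$\Pi(s)=E\zeta^s,\qquad \mu(s)=[b]\Pi(s)-[b-s].$$

**Proposition 6.** *Almost surely $\zeta>0$. There is $\sigma_0\in[0,\min(h,\chi))$ such that $\mu(\sigma_0)=0$ and $\mu>0$ on $(\sigma_0,\chi)$. The transform $\Pi$ converges absolutely for $\sigma_0-h<\operatorname{Re}s<\chi$, and*
$$c\,\mu(s)\,\Pi(s-h)=[a-s]\Pi(s)-[a],\qquad \sigma_0<\operatorname{Re}s<\chi.\tag{4}$$

*Proof.* For $x\ge0$, let $Y_x\ge0$ be the value of $Z$ at time $\inf\{t:A_t>x\}$. The process $Y$ is right-continuous and strong Markov. Fix $s$ with $\sigma=\operatorname{Re}s\in(0,\chi)$, and put
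$$H(x,y)=E_yY_x^s,\qquad U(y)=H(0,y),\qquad \Delta_x(y)=H(x,y)-U(y).$$
Then $U$ is the function in (F6) with $p=\Pi(s)$. The strong Markov property gives $\Delta_x(y)=E\Delta_x(|y|\zeta)$ for $y<0$.

*Step 1: small $x$.* Right-continuity, together with the uniform integrability supplied by (1), gives $\Delta_x(\pm1)\to0$ as $x\to0$. Using scaling for $y$ away from $0$ and (1) for $y$ near $0$, we get
$$\sup_{x'\le x}\ \sup_y\frac{|\Delta_{x'}(y)|}{(1+|y|)^\sigma}\longrightarrow0.\tag{5}$$

Start $Z$ from $\pm1$. Let $\tau'=\inf\{t:|Z_t-Z_0|\ge1/2\}$ and $\tau=\tau'\wedge\inf\{t:|A_t|=x\}$. Then $\tau\le Cx$, and $\tau/x\to1/|f(\pm1)|$ almost surely. Dynkin's formula gives
$$EU(Z_\tau)=U(\pm1)+x\,\mathcal LU(\pm1)/|f(\pm1)|+o(x).$$
By (F2), $E[(1+|Z_\tau|)^\sigma;\tau=\tau']=O(x)$. By (5), on the event $\{\tau=\tau'\}$ we may therefore replace $H(x',Z_\tau)$, $x'\le x$, by $U(Z_\tau)$, with an expected error $o(x)$.

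Apply this first to the identity $H(x,1)=E_1H(x-A_\tau,Z_\tau)$. It gives $\Delta_x(1)=xG(s)\mu(s)+o(x)$. By scaling and (1), for $y>0$,
$$\frac{\Delta_x(y)}x\to G(s)\mu(s)y^{s-h},\qquad |\Delta_x(y)|\le Cxy^{\sigma-h}+Cx^{\sigma/h}\mathbf 1_{\sigma>h}.\tag{6}$$
The convergence is locally uniform in $y>0$. At $y=0$ we have $\Delta_x(0)=x^{s/h}H(1,0)$.

Apply it next to the identity $U(-1)=E_{-1}H(-A_\tau,Z_\tau)$. With $\zeta$ independent of $Z$, it gives
$$x^{-1}E_{-1}\big[\Delta_x(|Z_\tau|\zeta);\tau<\tau'\big]\longrightarrow c^{-1}G(s)\big([a-s]\Pi(s)-[a]\big).\tag{7}$$

*Step 2: the sign of $\mu$.* Since $[b]>0$ and $E\zeta^\chi=\infty$, we have $\mu(s)\to\infty$ as $s\uparrow\chi$.

If $s\in[h,\chi)$, differentiate the identity $((1+x)^{s/h}-1)H(1,0)=E_0\Delta_x(Y_1)$ at $x=0$. By (6),
$$\frac sh H(1,0)=G(s)\mu(s)E_0[Y_1^{s-h};Y_1>0]+\mathbf 1_{s=h}H(1,0)P_0(Y_1=0).$$
Proposition 1 implies $P_0(Y_1>0)>0$, so $\mu(s)>0$. Therefore
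$$\sigma_0:=\inf\{\sigma>0:\mu>0\text{ on }(\sigma,\chi)\}<\min(h,\chi).$$

*Step 3: negative moments.* Take a real $s\in(\sigma_0,\min(h,\chi))$. By (6) and scaling, there is $\delta>0$ such that $\Delta_x(y)\ge0$ whenever $y>0$ and $x\le\delta y^h$.

This inequality extends to all $x,y\ge0$. To see this, sample $Y$ at the levels
$$x_0=0,\qquad x_{n+1}=\min(x,\ x_n+\delta Y_{x_n}^h),$$
and stop when $x_n=x$ or $Y_{x_n}<\varepsilon$. The number of steps is bounded, and $Y_{x_n}^s$ is a submartingale. Hence $H(x,y)\ge y^s-\varepsilon^s$, and we let $\varepsilon\to0$.

We may now apply Fatou's lemma in (7). Since $\Delta_x(0)/x\to\infty$ and $\mu(s)>0$, it yields $\zeta>0$ almost surely and $E\zeta^{s-h}<\infty$.

Dominated convergence in (7), using (6), now gives (4). Finally $\mu(\sigma_0)=0$: by continuity if $\sigma_0>0$, and because $\Pi(0)=1$ if $\sigma_0=0$. ∎

We need one more value of $\Pi$, which comes from time reversal.

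**Lemma 7.** *We have $\Pi(-1-\beta)=1/c$, and in particular $-1-\beta<\chi$. If $\beta=-1$, then $\Pi$ is even.*

*Proof.* Let $\mathbf P$ be the $\sigma$-finite law of the two-sided process $(Z_t)_{t\in\mathbb R}$, with $Z_0$ distributed according to Lebesgue measure. It is invariant under time shifts and under $Z_t\mapsto-Z_{(-t)-}$. This reversal replaces $f(y)$ by $-f(-y)$. Up to a constant factor, that amounts to replacing $c$ by $1/c$. Let $\tilde\zeta$ be the analogue of $\zeta$ for the parameter $1/c$.

Call $(u,t)\in O_-\times O_+$ an *arch at level $x$* if $u<t$, $X_u=X_t=x$ and $X\le x$ on $[u,t]$. Either endpoint of an arch determines the other.

Almost every $u\in O_-$ begins an arch. Indeed, at the first passage above $X_u$ after time $u$, we have $Z>0$ by Proposition 6. Also $Z$ does not jump at that time, since by (F4) $X_u$ avoids the countably many values of $X$ at jump times. By reversal, almost every $t\in O_+$ ends an arch.

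For measurable $\varphi\ge0$, let $\Lambda$ be the $\mathbf P$-intensity of the random measure
$$\int_{\mathbb R}dx\sum_{\text{arches }(u,t)\text{ at level }x}\varphi(-Z_u,Z_t)\,\delta_{(u,t)} .$$
It is invariant under diagonal translations. Summing over unit squares gives $\Lambda([0,1)\times\mathbb R)=\Lambda(\mathbb R\times[0,1))$. Change variables by $x=X_u$ on the left and by $x=X_t$ on the right, using (F4):
$$c\int_0^\infty y^\beta E\varphi(y,y\zeta)\,dy=\int_0^\infty z^\beta E\varphi(z\tilde\zeta,z)\,dz .$$
For real $s$, take $\varphi(y,z)=y^{-1-\beta}(z/y)^s\mathbf 1_{[1,2]}(y)$. This gives
$$cE\zeta^s=E\tilde\zeta^{-1-\beta-s},$$
and both claims follow. ∎

## 5. The functions $u_\pm$

We use the following properties of $S$; see [11, §III.A] and [12, Appendix A]. Its zeros are $-m-nh$ and its poles are $1+h+m+nh$, for integers $m,n\ge0$. It satisfies
$$S(z)=2[z]\,S(z+h),\qquad S(z)S(1+h-z)=1.$$
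For real $p$ and any $d<2\pi\min(1,1/h)$, as $\operatorname{Im}z\to\pm\infty$,
$$R_p(z):=\frac{S(z)}{S(z+p)}=e^{\mp i\pi p(2z+p-1-h)/2h}\big(1+O(e^{-d|\operatorname{Im}z|})\big),\tag{8}$$
locally uniformly in $\operatorname{Re}z$ and $p$. With $g=1+h-a$ and $|\operatorname{Re}\lambda|<g/2$,
$$\int_{\mathbb R}\frac{e^{2\pi\lambda v/h}\,dv}{S(a/2+iv)S(a/2-iv)}=\frac{\sqrt h\,S(g)}{S(g/2+\lambda)S(g/2-\lambda)}.\tag{9}$$

Call a pair $(u_+,u_-)$ *admissible* if it has the following four properties.

- Both functions are analytic for $-1-h<\operatorname{Re}s<\alpha$, and $u_+\not\equiv0$.
- Locally uniformly in $\sigma$, $|u_\pm(\sigma+it)|\le C(1+|t|)e^{\pi b|t|/h}$.
- If $\beta=-1$, both functions are even.
- For $-1<\operatorname{Re}s<\alpha$,
$$\begin{aligned}[s]\,u_+(s-h)&=-[b-s]u_+(s)+[b]u_-(s),\\ c\,[s]\,u_-(s-h)&=-[a]u_+(s)+[a-s]u_-(s).\end{aligned}\tag{10}$$

**Lemma 8.** *The pair defined in Section 1 is admissible, including when $b=1$. If $\beta=-1$, then*
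$$u_+(s)=2\cos(\pi bs/h),\qquad u_-(s)=2\cos(\pi(b-h)s/h).\tag{11}$$

*Proof. Convergence and growth.* Write
$$J_+=c^{z/h}\frac{R_b(z-s)}{R_g(z)},\qquad J_-=c^{z/h}\frac{R_{b-h}(z+h-s)}{R_{1-a}(z+h)}.$$
These have no poles in the strips allowed for $\xi_\pm$. Let $s=\sigma+it$ and $z=\xi+iv$. By (8), both integrands are $O(e^{\pi b|t|/h})$ for $v$ between $0$ and $t$.

At distance $r$ outside this interval, each integrand has the form
$$C'(s)\,c^{z/h}e^{\pm i\omega z}\big(1+O(e^{-dr})\big),$$
with the upper sign above the interval and the lower sign below it. The main term has modulus $O(e^{\pi b|t|/h-\omega r})$.

In range (I), $\omega>0$, so the integrals converge. In range (II), $c=1$, $h<1$ and $-\pi<\omega\le0$, so we can take $d>|\omega|$. For the main term, the regularized expression does not change when an endpoint is moved, vertically or horizontally. The error terms are integrable.

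In both ranges we obtain locally uniform convergence, analyticity and the growth bound. Cauchy's theorem gives independence of $\xi_\pm$. If $\beta=-1$, then $\omega=0$ and $g=b$, and (8) gives (11).

*The system (10).* The functional equation of $S$ gives
$$J_-=\frac{[z]}{[z-s]}J_+,\qquad J_+(s-h,z)=\frac{[z+b-s]}{[z-s]}J_+,\qquad cJ_-(s-h,z-h)=\frac{[a-z]}{[z]}J_-,$$
where the omitted arguments are $(s,z)$. Combine these with the identities
$$[b][z]-[b-s][z-s]=[s][z+b-s],\qquad [a-s][z]-[a][z-s]=[s][a-z].$$
Now integrate along a line with $\max(0,\sigma-b)<\xi<\min(a,1+\sigma)$. This line is allowed for $J_\pm(s,\cdot)$ and for $J_+(s-h,\cdot)$, and its translate by $-h$ is allowed for $J_-(s-h,\cdot)$. This proves (10).

*Nontriviality.* By (11) we may assume $\beta\ne-1$. Take $s=-it$ with $t\to+\infty$, and $\xi_+=a/2$. Let $K(v)$ be the integrand in (9) with $\lambda=b/2+i(\log c)/2\pi$. By (8), for $v\ge-t$,
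$$e^{-\pi bt/h}J_+(-it,a/2+iv)=C_0K(v)\big(1+O(e^{-d(v+t)})\big),\qquad C_0\ne0.$$
The error contributes $o(1)$ by dominated convergence. The part $v<-t$, including its endpoint term in range (II), contributes $O(e^{-\pi(b+g)t/h})$.

In range (I), $e^{-\pi bt/h}u_+(-it)$ therefore tends to $C_0$ times the right side of (9). In range (II), it tends to
$$C_0\lim_{N\to\infty}\Big(\omega\int_{-\infty}^NK+K(N)\Big)=C_0\,\omega\Big(\int_{\mathbb R}\big(K(v)-e^{-\omega v}\mathbf 1_{v>0}\big)dv+\frac1\omega\Big).$$
The last parenthesis is the meromorphic continuation of (9) to $\lambda=b/2$.

In both ranges the limit is nonzero. Indeed, $S(g)\neq0$, and $S$ has no pole at $g/2\pm\lambda$ because $\operatorname{Re}(g/2\pm\lambda)<1+h$. ∎

## 6. Identification of the exponent

For a function $F$ without zeros on the line $\operatorname{Re}s=\sigma$, let $\operatorname{ind}F$ be $1/\pi$ times the increment of $\arg F(\sigma+it)$ over $0\le t<\infty$. If $0<q-\sigma<1$, then $[q-s]$ has positive real part on this line, and
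$$\operatorname{ind}\,[q-s]=q-\sigma-\tfrac12.\tag{12}$$

**Lemma 9.** *Let $b<1$. For $\sigma>\sigma_0$ close enough to $\sigma_0$, the function $\mu$ has no zero on $\operatorname{Re}s=\sigma$, and $\operatorname{ind}\mu=b-\sigma+\frac12$.*

*Proof.* Since $[b-\sigma_0]=[b]\Pi(\sigma_0)>0$, we have $0<b-\sigma<1$ for $\sigma$ near $\sigma_0$. From $|\Pi(\sigma+it)|\le\Pi(\sigma)$ we get
$$\operatorname{Re}\mu(\sigma+it)\le\mu(\sigma)-[b-\sigma](\cosh\pi t-1).$$
So the real part is negative unless $t^2\le C\mu(\sigma)$. For such $t>0$, Taylor's formula gives
$$\operatorname{Im}\mu(\sigma+it)=t\big(\mu'(\sigma)+O(\mu(\sigma))\big).$$
This is positive, because $\mu'(\sigma)/\mu(\sigma)\to+\infty$ as $\sigma$ decreases to the zero $\sigma_0$ of the analytic function $\mu$.

Thus, for $t>0$, $\mu(\sigma+it)$ avoids the closed fourth quadrant, and its argument stays in $(0,3\pi/2)$. As $t\to\infty$, $\mu(s)\sim-[b-s]$, so the argument tends to $\pi(b-\sigma+\frac12)$. ∎

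**Lemma 10.** *Let $F$ be analytic and nonzero near the line $\operatorname{Re}s=\sigma$, with $F(\bar s)=\overline{F(s)}$ and $F(\sigma)>0$. Suppose that, as $t\to\infty$, $F(\sigma+it)$ tends to a nonzero limit and $F'(\sigma+it)$ tends to $0$, both exponentially fast. Put $p=\operatorname{ind}F$.*

*Then there is a zero-free function $\mathcal E$, continuous on $\sigma-h\le\operatorname{Re}s\le\sigma$ and analytic inside, such that*
$$\mathcal E(s-h)=F(s)\mathcal E(s)\quad(\operatorname{Re}s=\sigma),\qquad |\mathcal E(s)|\asymp e^{\pi p|\operatorname{Im}s|/h}.$$

*Proof.* We have $\log F(\sigma+it)\to\ell\pm i\pi p$ as $t\to\pm\infty$, with $\ell$ real. Put
$$e_0(s)=-\frac{\ell s}h+3p\log\cos\frac{\pi(s-\sigma)}{3h},\qquad r(s)=\log F(s)-e_0(s-h)+e_0(s).$$
Both $r$ and $r'$ decay exponentially on the line. Hence
$$e_1(s)=\frac1{2ih}\int_{\sigma-i\infty}^{\sigma+i\infty}r(z)\cot\frac{\pi(s-z)}h\,dz$$
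is bounded in the strip and continuous up to its boundary. Plemelj's formula gives $e_1(s-h)-e_1(s)=r(s)$ on the line. Take $\mathcal E=e^{e_0+e_1}$. ∎

**Proposition 11.** *Let $b<1$ and let $(u_+,u_-)$ be any admissible pair. Then $u_-=\Pi u_+$ for $\sigma_0-h<\operatorname{Re}s<\chi$, and $\chi$ is the smallest positive zero of $u_+$.*

*Proof.* Choose $\sigma$ as in Lemma 9, with $\sigma<\min(h,\chi)$ and $\sigma\ne\alpha-1$. Let $\mathcal S$ be the strip $\sigma-h\le\operatorname{Re}s\le\sigma$. It contains $0$ in its interior. Put $D=u_--\Pi u_+$.

*Step 1: a scalar equation.* The matrix on the right of (10) has determinant $[s][\alpha-s]$. By (4), it maps $(1,\Pi(s))$ to $\mu(s)\,(1,c\Pi(s-h))$. Taking the determinant of the images of $(1,\Pi)$ and $(u_+,u_-)$ gives
$$c\,\mu(s)D(s-h)=[\alpha-s]D(s),\qquad\sigma_0<\operatorname{Re}s<\chi.\tag{13}$$

Let $k=0$ if $\sigma>\alpha-1$, and $k=1$ otherwise. Apply Lemma 10 to
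$$F(s)=\frac{[\alpha-k-s]}{c\mu(s)}.$$
Its hypotheses hold because $\Pi$ and $\Pi'$ are bounded on the line. By (12) and Lemma 9, $\operatorname{ind}F=a-k-1$.

By (13) and Morera's theorem, $D/\mathcal E$ extends from $\mathcal S$ to an entire function $\Phi$ with
$$\Phi(s-h)=(-1)^k\Phi(s),\qquad |\Phi(s)|\le C(1+|\operatorname{Im}s|)\,e^{\pi(b-a+k+1)|\operatorname{Im}s|/h}.$$
Expand $\Phi$ in the Fourier modes $e^{i\pi ns/h}$ with $n\equiv k\pmod 2$. Since $b-a<1$, only modes with $|n|<k+2$ survive. So $\Phi$ is constant if $k=0$, and a combination of $e^{\pm i\pi s/h}$ if $k=1$. Unless $\Phi\equiv0$, it has at most $k$ zeros modulo $h$, counted with multiplicity.

*Step 2: $\Phi$ has at least $k+1$ zeros.* At $s=0$, the first equation in (10) gives $u_+(0)=u_-(0)$. Hence $D(0)=0$, which settles the case $k=0$.

Let $k=1$, so that $\alpha>1$. If $\beta=-1$, then $D$ is even by Lemma 7, and the zero at $0$ is double.

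Suppose $\beta\ne-1$. At $s=\alpha-1$ the two right sides of (10) coincide, so $u_+(s_*)=cu_-(s_*)$, where $s_*=\alpha-1-h=-1-\beta$. By Lemma 7, $D(s_*)=0$.

We have $\sigma-h<s_*<\min(h,\chi)$ and $s_*\neq0$. If $s_*\le\sigma$, this zero lies in $\mathcal S$. Otherwise (13) gives the zero $s_*-h\in\mathcal S$. Since $0<|s_*|<h$, this zero is not congruent to $0$ modulo $h$.

Hence $D\equiv0$ in every case.

*Step 3: the zeros of $u_+$.* The first equation in (10) now reads
$$[s]\,u_+(s-h)=\mu(s)u_+(s).\tag{14}$$
Since $[s]=[1-s]$, formula (12) and Lemma 9 give $\operatorname{ind}(\mu/[s])=b$. Apply Lemma 10 with $F=\mu/[s]$. The quotient $u_+/\mathcal E$ extends to an entire periodic function of at most linear growth, so it is constant. As $u_+\not\equiv0$, it follows that $u_+$ has no zero in $\mathcal S$.

Since $\chi\le1$, we have $[s]\ne0$ on $(\sigma,\chi)$. By (14), a zero of $u_+$ in $(\sigma,\chi)$ would propagate into $\mathcal S$ in steps of $-h$. So $u_+$ has no zero in $(0,\chi)$.

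Finally, $u_-/u_+=\Pi\to\infty$ as $s\uparrow\chi$, while $u_-$ is analytic at $\chi<\alpha$. Thus $u_+(\chi)=0$. ∎

### Proof of the Theorem

For $b<1$, combine Proposition 1, Lemma 8 and Proposition 11.

Now let $b=1$. Then (10) gives $u_+(s-h)=-u_+(s)$. By the growth bound, $u_+$ is a nonzero combination of $e^{\pm i\pi s/h}$, so it has at most one zero modulo $h$. To identify $\chi$, it suffices to show that $u_+(\chi)=0$ and $\chi<h$.

When $c=1$, the reflection formula for $S$ gives $J_+(-1-\beta-s,a-z)=J_+(s,z)$. Hence $u_+(-1-\beta-s)=u_+(s)$. At $s=(\alpha-1)/2$ we have $-1-\beta-s=s-h$, so
$$u_+\big((\alpha-1)/2\big)=0,\qquad 0<(\alpha-1)/2<h.\tag{15}$$

*Range (II).* Theorems A and B of [1], recalled in the introduction, give $\chi=(\alpha-1)/2$. So (15) completes this case.

*Range (I).* Here $\chi\le a=\alpha-1<h$. We approximate $Z$ by processes with negative jumps.

First, under $P_{(0,-1)}$, almost surely $X<0$ on $(0,T)$, $Z_T>0$, and $Z$ is continuous at $T$. To see this, use the stationary measure $\mathbf P$ from the proof of Lemma 7. Since $X$ is locally absolutely continuous, its values at local maxima, at jump times of $Z$, and at times outside $O_+\cup O_-$ form a Lebesgue-null set. By (F4), $X_u$ avoids this set for almost every $u\in O_-$. Stationarity and scaling give the three assertions.

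Let $Z^\varepsilon=Z-\varepsilon Z'$, where $Z'$ is an independent copy of $Z$ started at $0$. This process is strictly stable, has negative jumps, and its positivity parameter tends to $\rho$ as $\varepsilon\to0$.

The corresponding functional $X^\varepsilon$ tends to $X$ locally uniformly in probability. For $\beta\ge0$ this is bounded convergence. For $\beta<0$ it follows from uniform integrability, since $E\int_0^t|Z^\varepsilon_u|^{p\beta}du$ is bounded in $\varepsilon$ for some $p>1$.

The three assertions now give $T^\varepsilon\to T$ and $Z^\varepsilon_{T^\varepsilon}\to Z_T$ in probability. By (8), the integrals $u_\pm$ are continuous in $\rho$. So the identity $u_-=\Pi u_+$ passes to the limit on the imaginary axis, and it extends by analyticity to $0\le\operatorname{Re}s<\chi$. Since $\Pi\to\infty$ as $s\uparrow\chi$, we get $u_+(\chi)=0$. ∎

### Proof of the Corollary

The first row follows from (15), and the last row from (11). When $b=1$, all rows agree, so assume $b<1$.

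For $\beta=1$, the addition formulas show that
$$\left(\frac{\sin(\pi(1+b)(s+1)/h)}{\sin(\pi(s+1)/h)},\ \ \frac{\sin(\pi a(s+1)/h)}{\sin(\pi(s+1)/h)}\right)$$
is an admissible pair. Proposition 11 gives $\chi=a/(1+b)$. This independently recovers the exponent of [2] and the law of $Z_T$ under $P_{(0,-1)}$ found there.

For $\beta=-a$ with $a<1$, we have $h=b$, and the pair $\big([a-s]-[s],\ [a]\big)$ is admissible. Hence $\chi=a/2$. If $a=1$, the last row gives the same value.

Finally, the exponents $\rho/(1+b)$ at $\beta=1$ and $\rho/2$ at $\beta=-a$ differ whenever $b<1$. ∎

## References

1. T. Simon, The lower tail problem for homogeneous functionals of stable processes with no negative jumps, *ALEA* 3 (2007); arXiv:math/0701653.
2. C. Profeta and T. Simon, Persistence of integrated stable processes, *Probab. Theory Related Fields* 162 (2015), 463–485. Statements are quoted from arXiv:1403.1064.
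3. Y. Isozaki and S. Kotani, Asymptotic estimates for the first hitting time of fluctuating additive functionals of Brownian motion, *Séminaire de Probabilités XXXIV*, 2000.
4. Q. Berger, L. Béthencourt and C. Tardif, Persistence problems for additive functionals of one-dimensional Markov processes, arXiv:2304.09034.
5. M. T. Barlow, L. C. G. Rogers and D. Williams, Wiener–Hopf factorization for matrices, *Séminaire de Probabilités XIV*, 1980.
6. A. Kuznetsov and M. Kwaśnicki, Spectral analysis of stable processes on the positive half-line, arXiv:1509.06435.
7. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
8. R. M. Blumenthal and R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.
9. A. E. Kyprianou, Deep factorisation of the stable process, arXiv:1502.07399.
10. C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* 1 (1991), 126–166.
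11. S. N. M. Ruijsenaars, First order analytic difference equations and integrable quantum systems, *J. Math. Phys.* 38 (1997), 1069–1146.
12. N. Belousov, S. Derkachov, S. Kharchev and S. Khoroshkin, Baxter operators in Ruijsenaars hyperbolic system II. Bispectral wave functions, arXiv:2303.06382.
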